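\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M^c}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Optimal continuous martingales on the line]{Optimal continuous martingales on the line for general costs and marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

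\begin{abstract}
Optimizers of martingale transport problems in continuous time are understood mainly in special cases: for the cost that leads to Bass martingales, or for marginals, like those of win-martingales, where a solution can be guessed and verified. In general, a formal first order condition points to an equation of porous medium type for the volatility.

We prove that on the real line this equation characterizes optimality. For strictly convex costs $c(t,x,\sigma^2)$ satisfying a growth condition, and all square integrable marginals with finite value, the optimizer exists, is unique and is strong Markov. It is a diffusion with continuous local volatility, stopped at a Root barrier, and the equation holds off the barrier. Conversely, under a moment condition, every such martingale is optimal between its marginals. The results cover all power costs, as well as the minimization of the specific $p$-Wasserstein divergence, $p>2$, with respect to a regular elliptic diffusion.
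\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to solve, for general costs and marginals on the real line, the martingale optimal transport problem
\begin{equation}\label{eq:MOT}
V(\mu,\nu):=\inf\Big\{\E_\Q\Big[\int_0^1c(t,X_t,\Sigma_t)\,dt\Big]:\ \Q\in\M(\mu,\nu)\Big\}.
\end{equation}
Here $\M(\mu,\nu)$ consists of the laws of continuous martingales with $X_0\sim\mu$, $X_1\sim\nu$ and $d\langle X\rangle_t=\Sigma_t\,dt$.

The usual approach is to find an optimal dual potential, solve an HJB equation, and read off the volatility from the second derivative of the solution. This meets two obstacles. Dual attainment is delicate in martingale transport, and the HJB equation degenerates wherever the optimizer comes to rest. Complete solutions have therefore relied on special features of the cost or of the marginals. There are several reasons to want a general answer:
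\begin{itemize}
\item Backhoff-Veraguas and Zhang \cite{BZ} show that scaling limits of discrete divergences produce a whole family of costs in \eqref{eq:MOT}. To use them one needs to know which martingale each of them selects.
\item In calibration \cite{GLW}, Problem \eqref{eq:MOT} serves to construct a local volatility model. This presupposes that the optimal volatility is regular enough to determine a law.
\item In classical transport, Gangbo and McCann \cite{GM} extended Brenier's theorem to strictly convex costs. Bass martingales \cite{BBHK,BBST} give the martingale version of Brenier's theorem, and it is natural to seek the corresponding extension.
\end{itemize}

\subsection{Optimal martingales are stopped diffusions}

Write $a$ for the last variable of $c$, put $\ell:=a\,\partial_ac-c$, and let $A(t,x,\cdot)$ be the inverse of $\ell(t,x,\cdot)$. Our main results, Theorems \ref{thm:main} and \ref{thm:converse}, say the following under the assumptions stated there.

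\medskip
\emph{Problem \eqref{eq:MOT} has exactly one solution. A martingale is this solution if and only if $\Sigma_t=A(t,X_t,w(t,X_t))$ for a continuous function $w\ge0$ whose zero set is a Root barrier absorbing $X$, and which solves}
\begin{equation}\label{eq:PDE}
\partial_tw+\tfrac12A(t,x,w)\,\partial_{xx}w+(\partial_tc)\big(t,x,A(t,x,w)\big)=0\qquad\text{on }\{w>0\}.
\end{equation}

The marginals need not have densities, compact support, or be irreducible.

The structure of the optimizer is obtained without duality. The process $L_t=\ell(t,X_t,\Sigma_t)$ measures what a path would gain from extra time. We take two independent copies of an optimizer and let them exchange their futures. If they are at the same place at the same time, optimality forces their values of $L$ to agree. If they visit the same place at different times, the later value of $L$ is at most a constant multiple of the earlier one. On the line, nearby paths meet quickly and a single path sweeps a whole interval. The first rule then makes $L_t$ a continuous function of $(t,X_t)$, and the second yields local bounds and the barrier. A dual potential appears only in the proof of the converse, where it is built from $w$.

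\subsection{Optimizing the specific Wasserstein divergence}

For the costs $\pm\sigma^p$, where $\sigma^2=\Sigma$, equation \eqref{eq:PDE} reads
\begin{equation}\label{eq:PME}
\partial_t\sigma^p+\tfrac12\sigma^2\,\partial_{xx}\sigma^p=0 .
\end{equation}
This is a backward porous medium equation if $p>2$ and a very fast diffusion equation if $p<2$. In \cite{BZ}, a separable solution of \eqref{eq:PME} is shown to be optimal among win-martingales, that is, when $\mu$ is a point mass and $\nu$ is Bernoulli. By Corollary \ref{cor:power}, the same equation describes the optimizer for every $p\neq2$ and all marginals having a moment of order greater than $\max(2,p)$.

Power costs correspond to the specific Wasserstein divergence from a constant martingale. For a Brownian reference, it is left open in \cite{BZ} whether the optimality equations have regular solutions, even for win-martingales. For the minimization problem with $p>2$, Corollaries \ref{cor:SW} and \ref{cor:win} answer this affirmatively, and they identify the optimizer for general marginals and reference diffusions.

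Our method is one-dimensional. It does not cover costs which are infinite at $\Sigma=0$, such as the specific relative entropy, or costs which are not convex in $\Sigma$, such as $\pm|\sigma-1|^p$ with $p<2$.

\subsection{Relation to the literature}

Existence and duality for problems like \eqref{eq:MOT}, with superlinear costs, are due to Tan and Touzi \cite{TT} and to Huesmann and Trevisan \cite{HT}. The latter paper is the closest to ours. It reduces the problem to Fokker--Planck equations, derives the porous medium equation from a smooth dual optimizer, and uses solutions of that equation to construct examples. To our knowledge it was not known that all optimizers arise in this way.

For the cost $-\sigma$, the optimizer is described for general marginals in \cite{BBHK} and, in any dimension, in \cite{BBST}. Geometric and Schr\"odinger--Bass variants are solved in \cite{BLO,HLMPT}. Win-martingale problems for other costs are solved in \cite{BB,BZ,BZ2}. Among recent works, \cite{BBV} studies discretizations for the cost $\Sigma^2$, \cite{CCLR} proves well-posedness under partial marginal constraints, and \cite{BDKR} analyzes an algorithm whose convergence presupposes a smooth optimal potential.

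We use several existing ideas. The first order condition obtained from time changes is due to Backhoff-Veraguas and Beiglb\"ock \cite{BB}. Exchanging paths at meeting times goes back to coupling arguments such as Hobson's \cite{Ho}, and exchanging futures underlies the monotonicity principle of Beiglb\"ock, Cox and Huesmann \cite{BCH}. Our comparison between different times plays the role of the Aronson--B\'enilan estimate \cite{AB}. Barriers were introduced by Root \cite{Ro}, and irreducible components by Beiglb\"ock and Juillet \cite{BJ}.

\section{Optimal martingales between general marginals}

\subsection{Setting and main results}

Throughout, $\mu$ and $\nu$ are probability measures on $\R$ with finite second moments, increasing in convex order. Filtrations are augmented to satisfy the usual conditions. Martingales called $X$ or $Y$ are continuous and square integrable, with absolutely continuous quadratic variation. The constant $C$ may change from line to line.

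\begin{assumptions}\label{ass}
The function $c:[0,1]\times\R\times[0,\infty)\to\R$ is continuous and strictly convex in $a$, with $c(\cdot,\cdot,0)=0$ and $c(\cdot,\cdot,1)$ bounded. The derivatives $\partial_tc$ and, for $a>0$, $\partial_ac$ exist and are continuous. Put $\ell:=a\,\partial_ac-c$ and $\ell(\cdot,\cdot,0):=0$. There are $K\ge1$ and an increasing homeomorphism $\lambda$ of $[0,\infty)$ with
\[
\lambda(2a)\le K\lambda(a),\qquad K^{-1}\lambda(a)\le\ell(t,x,a)\le K\lambda(a),\qquad|\partial_tc(t,x,a)|\le K\lambda(a).
\]
\end{assumptions}

These assumptions are in force from now on. If $c$ depends only on $a$, the last condition says that $\ell$ is unbounded and doubling. Examples are $a^{p/2}$ for $p>2$, $-a^{p/2}$ for $0<p<2$, and the cost $a\log a-a$ of \cite{BZ2}.

\begin{remark}\label{rem:normal}
The condition $c(\cdot,\cdot,0)=0$ is a normalization. Suppose that $c_0(\cdot,\cdot,0)$ and its first two $x$-derivatives are bounded and continuous. It\^o's formula for $\int_t^1c_0(r,X_t,0)\,dr$ shows that replacing $c_0$ by
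\[
c(t,x,a):=c_0(t,x,a)-c_0(t,x,0)+\frac a2\int_t^1\partial_{xx}c_0(r,x,0)\,dr
\]
changes the objective in \eqref{eq:MOT} by a constant that depends only on $\mu$.
\end{remark}

By strict convexity $\ell$ is strictly increasing in $a$. Its inverse $A$ is continuous, and
\begin{equation}\label{eq:A}
\lambda^{-1}(z/K)\le A(t,x,z)\le\lambda^{-1}(Kz),\qquad|\partial_tc|\le\kappa\,\ell,\quad\text{where }\kappa:=K^2 .
\end{equation}

\begin{definition}\label{def:profile}
A \emph{profile} is a continuous function $w:(0,1)\times\R\to[0,\infty)$ such that:
\begin{itemize}
\item[(P1)] if $w(s,x)=0$, then $w(t,x)=0$ for all $t\in(s,1)$;
\item[(P2)] on $\{w>0\}$ the weak derivatives $\partial_tw,\partial_xw,\partial_{xx}w$ belong to $L^n_{\rm loc}$ for all $n<\infty$, and \eqref{eq:PDE} holds almost everywhere.
\end{itemize}
A martingale $X$, or its law, is \emph{driven by} $w$ if almost surely $\Sigma_t=A(t,X_t,w(t,X_t))$ for a.e.\ $t$, and $X$ is constant on $[t,1]$ for every $t\in(0,1)$ with $w(t,X_t)=0$.
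\end{definition}

Condition (P1) says that $\{w=0\}$ is a Root barrier. By (P2), $w$ is locally H\"older continuous on $\{w>0\}$. If $c$ is smooth for $a>0$ and $\partial_{aa}c>0$, Schauder theory therefore shows that $w$ is smooth on $\{w>0\}$.

\begin{theorem}\label{thm:main}
Suppose $V(\mu,\nu)<\infty$. Then \eqref{eq:MOT} has a unique optimizer, and it is driven by a profile $w$. The optimizer is strong Markov, and it is the only martingale law with initial distribution $\mu$ that is driven by $w$.
\end{theorem}

\begin{theorem}\label{thm:converse}
Let $m\ge1$ be such that $c(t,x,a)\le C(1+a^m)$, and suppose that $\nu$ has a finite moment of some order $\alpha>2m$. Then $V(\mu,\nu)<\infty$, and $\Q\in\M(\mu,\nu)$ is optimal if and only if it is driven by a profile.
\end{theorem}

The proofs are completed in Sections \ref{sec:vol} and \ref{sec:ver}. We first record some consequences of the assumptions. The basic identity is
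\begin{equation}\label{eq:basic}
\partial_h\big[h\,c(t,x,a/h)\big]=-\ell(t,x,a/h),\qquad\text{equivalently}\qquad\partial_a(c/a)=\ell/a^2 .
\end{equation}
Let $N(a):=1+a+a\int_1^{a\vee1}\lambda(b)b^{-2}\,db$. Integrating \eqref{eq:basic} and using that $\lambda$ is doubling, we get
\begin{equation}\label{eq:N}
K^{-1}N(a)-C(1+a)\le c(t,x,a)\le CN(a),\qquad\lambda(a)+N(2a)\le CN(a).
\end{equation}
In particular an exponent $m$ as in Theorem \ref{thm:converse} always exists. A martingale has finite cost if and only if $\E\int_0^1N(\Sigma_t)\,dt<\infty$. In that case a multiple of $N(\Sigma_t)$ dominates the integrands produced by translations and by bi-Lipschitz time changes. We use this to pass to limits without further comment.

For $z>0$ put
\begin{equation}\label{eq:q}
q(t,x,z):=\min_{a>0}\frac{c(t,x,a)+z}{a}.
\end{equation}
By \eqref{eq:basic} the minimum is attained exactly at $A=A(t,x,z)$. Hence
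\begin{equation}\label{eq:dq}
q=\partial_ac(t,x,A),\qquad\partial_zq=1/A,\qquad\partial_tq=\partial_tc(t,x,A)/A .
\end{equation}
Thus $q$ is continuous, and it is increasing and concave in $z$. It satisfies $q\le C+z$, and it is bounded when $z$ ranges over a compact subset of $(0,\infty)$.

\subsection{Existence}

Our costs may grow only linearly, so we must rule out that minimizing sequences develop singular quadratic variation or jumps.

\begin{proposition}\label{prop:exist}
If $V(\mu,\nu)<\infty$, then \eqref{eq:MOT} has an optimizer.
\end{proposition}

\begin{proof}
\emph{Step 1: A relaxation.} Consider triples $(B,\tau,\pi)$ of the following kind. The process $B$ is a Brownian motion with $B_0\sim\mu$, and $\tau$ is an integrable stopping time with $B_\tau\sim\nu$. The \emph{clock} $\pi$ is a random probability measure on $[0,\tau]$ such that $T_r:=\pi([0,r])$ is adapted. Let $v$ be the density of the absolutely continuous part of $\pi$, and let $S$ be a Lebesgue null set carrying the singular part. The cost of the triple is $\E[\Phi]$, where
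\[
\Phi:=\int_0^\tau g(T_r,B_r,v_r)\,dr,\qquad g(t,x,v):=v\,c(t,x,1/v),
\]
and $g(t,x,0)\in(-\infty,\infty]$ is the increasing limit as $v\downarrow0$. The function $g$ is convex in $v$ and $g\ge-C(1+v)$.

Suppose $v>0$ a.e.\ on $[0,\tau]$. Then $\theta_t:=\inf\{r:T_r>t\}\wedge\tau$ is a continuous family of stopping times running from $0$ to $\tau$, and $\theta$ maps Lebesgue measure on $[0,1]$ to $\pi$. Since $dr=\mathbf 1_{S^c}v^{-1}d\pi$, the function $\theta$ is absolutely continuous with derivative $(\mathbf 1_{S^c}/v)\circ\theta$. So $X=B_\theta$ is feasible for \eqref{eq:MOT}, and a change of variables shows that its cost is $\E[\Phi]$. Conversely, by the Dambis--Dubins--Schwarz theorem every feasible $X$ arises in this way, with $\theta=\langle X\rangle$. Here $v>0$ a.e.\ because $\theta$ maps null sets to null sets. It thus suffices to find an optimal triple with $v>0$ a.e.

\emph{Step 2: An optimal triple exists.} By \eqref{eq:q} and \eqref{eq:dq}, $g(t,x,v)=\sup_{z>0}\{q(t,x,z)-zv\}$. It follows that
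\[
\Phi=\sup_\phi\Big\{\int_0^\tau q(T_r,B_r,\phi(r))\,dr-\int\phi\,d\pi\Big\},
\]
where $\phi$ runs over continuous functions with values in a compact subset of $(0,\infty)$. Indeed, the inequality $\ge$ is clear. For the converse, approximation allows us to use Borel functions $\phi$. Take $\phi=1/n$ on $S$ and $\phi=(\ell(T,B,1/v)\vee\frac1n)\wedge n$ elsewhere, and apply monotone convergence.

Weak convergence of $\pi$ implies a.e.\ convergence of $T$. Hence $\Phi$ is a supremum of continuous functions on $C([0,\infty))\times[0,\infty)\times\mathcal P([0,\infty))$, and it is lower semicontinuous.

Every triple satisfies $\E[\tau]=\int x^2\,d(\nu-\mu)$. So a minimizing sequence is tight, and we take a limit in law $(B,\tau,\pi)$. Then $B_\tau\sim\nu$, $\E[\tau]<\infty$, and $\pi$ is carried by $[0,\tau]$. For each $r$, consider $B_{\cdot\wedge r}$, $\tau\wedge r$ and the image of $\pi$ under $\cdot\wedge r$. These are continuous functions of the triple, so their joint independence of $B_{r+\cdot}-B_r$ passes to the limit. The limit is therefore an admissible triple for the filtration they generate. Fatou's lemma, applied to $\Phi+C(1+\tau)\ge0$, shows that it is optimal.

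\emph{Step 3: Positivity of $v$.} If $\int_1^\infty\lambda(b)b^{-2}db=\infty$, then $g(\cdot,\cdot,0)=\infty$ and we are done. Otherwise $N(a)\le C(1+a)$, so that $g\le C$ and, for $v>0$, $|\partial_tg|\le C(1+v)$. Replace $\pi$ by
\[
(1-\eps)\pi+\eps\big(e^{-r}\mathbf 1_{[0,\tau]}\,dr+e^{-\tau}\delta_\tau\big).
\]
This moves $T$ by at most $\eps$. The resulting change of $\Phi$, divided by $\eps$, is therefore at most
\[
C(1+\tau)+\int_0^\tau\frac{g(T_r,B_r,(1-\eps)v_r+\eps e^{-r})-g(T_r,B_r,v_r)}{\eps}\,dr .
\]
By convexity the integrand is at most $C(1+v_r)$. Where $v_r=0$ it tends to $-\infty$ as $\eps\to0$, because $\partial_vg=-\ell(t,x,1/v)$. By Fatou's lemma, optimality forces $v>0$ a.e.
\end{proof}

\subsection{The first order condition}

In \cite{BB} the next result is obtained under the assumption that $L$ is a continuous semimartingale. We need it without that assumption, and with the term $\Delta$, which vanishes for time-homogeneous costs.

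\begin{lemma}\label{lem:FOC}
Let $X$ be a martingale in a filtration $(\F_t)$ which has finite cost and is optimal between its marginals. Put $\Delta_t:=\int_0^t\partial_tc(r,X_r,\Sigma_r)\,dr$. There is a c\`adl\`ag process $L\ge0$ on $[0,1)$ such that $L_t=\ell(t,X_t,\Sigma_t)$ a.e.\ and $M:=L+\Delta$ is a martingale. Moreover:
\begin{itemize}
\item[(a)] $e^{-\kappa t}L_t$ is a supermartingale and $e^{\kappa t}L_t$ is a submartingale.
\item[(b)] Almost surely, for all $t<1$: $L_t=0$ if and only if $X$ is constant on $[t,1]$, and $L_t>0$ implies $\inf_{[0,t]}L>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s<t<1$ and $E\in\F_s$. Let $\phi(0)=0$ and $\phi'=\frac1{t-s}\mathbf 1_{(s,t)}-\frac1{1-t}\mathbf 1_{(t,1)}$. For small $|\eps|$ define $Y_{r+\eps\phi(r)}:=X_r$ on $E$, and $Y:=X$ off $E$. This is a time change by stopping times, so $Y$ is a martingale with the same initial and terminal laws. On $E$ its cost is
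\[
\int_0^1(1+\eps\phi')\,c\Big(r+\eps\phi,X_r,\frac{\Sigma_r}{1+\eps\phi'}\Big)dr .
\]
Put $H_r:=\ell(r,X_r,\Sigma_r)+\Delta_r$. Differentiating at $\eps=0$ and integrating by parts gives $\E[\mathbf 1_E\int_0^1\phi'H\,dr]=0$. So the averages of $\E[\mathbf 1_EH_r]$ over $[s,t]$ and $[t,1]$ agree, and both equal the average over $[s,1]$. This means that
\[
M_t:=\frac1{1-t}\,\E\Big[\int_t^1H_r\,dr\,\Big|\,\F_t\Big]
\]
is a martingale, which we take c\`adl\`ag. By definition $(1-t)M_t+\int_0^tH_r\,dr$ is also a martingale. Integration by parts shows that $\int_0^t(H_r-M_r)\,dr$ is a continuous local martingale of finite variation. Hence $H=M$ a.e., and we set $L:=M-\Delta$.

By \eqref{eq:A} we have $|d\Delta_t|\le\kappa L_t\,dt$, which gives (a). A nonnegative c\`adl\`ag supermartingale stays at zero once it or its left limit has vanished. Since $L_t=0$ is equivalent to $\Sigma_t=0$ for a.e.\ $t$, this and right continuity give (b).
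\end{proof}

\section{Exchanging the futures of two optimizers}

In this section and the next, $V(\mu,\nu)<\infty$ and $X$ is an optimizer with filtration $(\F_t)$. The processes $L$ and $M$ are those of Lemma \ref{lem:FOC}. Primes denote an independent copy. We start with two paths that are at the same place at the same time.

\begin{lemma}\label{lem:meet}
Let $\tau$ be a stopping time of $(\F_t\vee\F'_t)$ with values in a compact subset of $(0,1)$. Then $L_\tau=L'_\tau$ a.s.\ on $\{X_\tau=X'_\tau\}$.
\end{lemma}

\begin{proof}
Let $E:=\{X_\tau=X'_\tau,\ L_\tau<L'_\tau\}$. Let $Y,Y'$ be obtained from $X,X'$ by interchanging the two paths after $\tau$ on $E$. Both are martingales in the joint filtration. The average of their laws lies in $\M(\mu,\nu)$ and has cost $V(\mu,\nu)$. So $Y$ is optimal between its own marginals, and Lemma \ref{lem:FOC} applies to it.

By right continuity, the process $L^Y$ equals $L'$ from time $\tau$ onwards on $E$, and equals $L$ otherwise. Therefore
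\[
M^Y_t=M_t+\mathbf 1_E\big[(M'-M)_t-(M'-M)_{t\wedge\tau}\big]+\mathbf 1_E\mathbf 1_{\{t\ge\tau\}}(L'_\tau-L_\tau).
\]
The last term is thus a nonnegative martingale starting at zero, so $\PP(E)=0$. We conclude by symmetry.
\end{proof}

Now we compare visits at different times. Let $J$ be a bounded open interval, $0\le t_1<t_2<1$ and $0\le k_1\le k_2\le\infty$. We say that $J$ is \emph{swept during $[t_1,t_2]$ at levels $[k_1,k_2]$} if, with positive probability, there is $r\in[t_1,t_2]$ such that $J\subseteq X([t_1,r])$ and $k_1\le L\le k_2$ on $[t_1,r]$.

\begin{lemma}\label{lem:sweep}
For every $\delta>0$ there is $C_\delta<\infty$, depending only on $\delta$ and $K$, with the following property. Suppose $J$ is swept during $[t_1,t_2]$ at levels $[k_1,k_2]$, and $t_2\le1-\delta$. Then a.s., for all $t$ with $X_t\in J$,
\[
L_t\ge k_1/C_\delta\quad\text{if }t<t_1-\delta,\qquad\qquad L_t\le C_\delta k_2\quad\text{if }t_2+\delta<t<1-\delta .
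\]
\end{lemma}

\begin{proof}
We may assume $\delta\le1/(2K^3)$. By right continuity it suffices to treat a fixed $t$ in one of the two ranges.

\emph{Step 1: The exchange.} Put $\tau:=\inf\{r\ge t_1:X'_r=X_t\}\wedge t_2$. This is a stopping time of $(\F_t\vee\F'_r)_r$. Let $\mathcal H$ be the corresponding $\sigma$-field at $\tau$, so that $\F_t\subseteq\mathcal H\subseteq\F_t\vee\F_1'$. Conditionally on $\mathcal H$, the future of $X$ after $t$ and the future of $X'$ after $\tau$ are martingales, and Lemma \ref{lem:FOC}(a) holds for each of them.

Write $\tau_0:=t\wedge\tau$ and $\tau_1:=t\vee\tau$, so that $\tau_0+\delta\le\tau_1\le1-\delta$. The order of $t$ and $\tau$ is deterministic. We label the \emph{early} copy by $0$ and the \emph{late} copy by $1$. On an event $E\in\mathcal H$ contained in $\{X'_\tau=X_t\}$ we modify them as follows.
\begin{itemize}
\item The early copy rests during $[\tau_0,\tau_1-\delta]$. It then runs through the future of the late copy, with the piece $[\tau_1,\tau_1+\delta]$ stretched affinely over $[\tau_1-\delta,\tau_1+\delta]$ and the remainder unchanged.
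\item The late copy runs through the future of the early copy, compressed affinely from $[\tau_0,1]$ to $[\tau_1,1]$.
\end{itemize}
Each new process is a stopped martingale followed by an $\mathcal H$-conditional martingale, so it is a martingale in its own filtration. The terminal values have only been interchanged. Hence the average of the two new laws lies in $\M(\mu,\nu)$, and the expected total cost cannot have decreased.

\emph{Step 2: Its cost.} Resting is free. Suppose that the original time $r$ is mapped to $\tilde r$ with slope $h$. Then the cost per unit of original time changes by
\[
h\,c(\tilde r,x,a/h)-c(r,x,a)\le-\int_1^h\ell(\tilde r,x,a/b)\,db+K|\tilde r-r|\,\lambda(a).
\]
In the compression $h\in[\delta,1]$, so the change is at most $C\,L^0_r$, with $C$ depending only on $\delta$ and $K$. In the stretching $h=2$ and $|\tilde r-r|\le\delta$, so the change is at most $(K\delta-K^{-2})\lambda(\Sigma^1_r)\le-L^1_r/(2K^3)$. By Lemma \ref{lem:FOC}(a),
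\begin{align*}
0&\le\E\Big[\mathbf 1_E\Big(C\int_{\tau_0}^1L^0_r\,dr-\frac1{2K^3}\int_{\tau_1}^{\tau_1+\delta}L^1_r\,dr\Big)\Big]\\
&\le\E\Big[\mathbf 1_E\Big(Ce^\kappa L^0_{\tau_0}-\frac{\delta e^{-\kappa}}{2K^3}L^1_{\tau_1}\Big)\Big].
\end{align*}
As $E$ is arbitrary, $L^1_{\tau_1}\le C_\delta L^0_{\tau_0}$ a.s.\ on $\{X'_\tau=X_t\}$.

\emph{Step 3: Conclusion.} If $X_t\in J$ and the sweeping event occurs for $X'$, then $X'_\tau=X_t$ and $k_1\le L'_\tau\le k_2$. Step 2 then gives the claimed bound on $L_t$. The sweeping event has positive probability and is independent of $(X_t,L_t)$. So the bound holds a.s.\ on $\{X_t\in J\}$.
\end{proof}

\section{The optimal volatility}\label{sec:vol}

Let $U_\mu(x):=\int|y-x|\,\mu(dy)$ and $I:=\{U_\mu<U_\nu\}$. The components of the open set $I$ are the irreducible components of $(\mu,\nu)$. By \cite[Theorem A.4]{BJ}, each component $O$ satisfies $\mu(O)>0$. Moreover, under any martingale coupling of $\mu$ and $\nu$, mass starting outside $I$ does not move, and mass starting in $O$ ends in $\bar O$ with a distribution that does not depend on the coupling. In particular, every continuous martingale from $\mu$ to $\nu$ is constant after its first visit to $I^c$.

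We also use two elementary facts. Let $J$ be a bounded open interval and $\tau$ a stopping time, and condition on $\F_\tau$ in the event $\{X_\tau\in J,\ \tau<t\}$.
\begin{itemize}
\item[(A)] Suppose $\Sigma$ is bounded below by a positive constant on $[\tau,t]$ until $X$ leaves $J$. Then with positive probability, before time $t$, $X$ first covers a given compact subinterval of $J$ and then leaves $J$ through a given endpoint.
\item[(B)] Suppose $\Sigma$ is bounded above by a constant on $[\tau,t]$ until $X$ leaves $J$. Then with positive probability $X$ stays in $J$ until time $t$.
\end{itemize}
Both hold because $X_{\tau+\cdot}-X_\tau$ is a time change of a Brownian motion independent of $\F_\tau$. Note that \eqref{eq:A} turns bounds on $L$ into bounds on $\Sigma$.

\subsection{Inside the irreducible components}

\begin{lemma}\label{lem:bounds}
\begin{itemize}
\item[(a)] For every compact $F\subseteq I$ there are $\delta,k>0$ such that a.s.\ $L_t\ge k$ whenever $t\le\delta$ and $X_t\in F$.
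\item[(b)] For every compact $R\subseteq(0,1)\times I$ there is $b<\infty$ such that a.s.\ $L_t\le b$ whenever $(t,X_t)\in R$.
\item[(c)] For every $t\in(0,1)$, the support of the law of $X_t$ contains $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x\in I$. Since $\E|X_1-x|>\E|X_0-x|$, with positive probability $X$ hits $x$ and moves afterwards. Being a time-changed Brownian motion, it then takes values on both sides of $x$. On this event there are rationals $0<t_1<t_2<1$ such that $x$ lies strictly between $X_{t_1}$ and $X_{t_2}$, and $X$ is not constant on $[t_2,1]$. Then $\inf_{[0,t_2]}L>0$ by Lemma \ref{lem:FOC}(b). By countability, some neighborhood of $x$ is swept during some $[t_1,t_2]\subseteq(0,1)$ at levels $[k_1,\infty]$ with $k_1>0$. Apply Lemma \ref{lem:sweep} and cover $F$ by finitely many such neighborhoods.

(b) Let $J$ be an open interval with compact closure in a component of $I$, large enough that $\mu(J)>0$. By (a) and (A), applied to a slightly larger interval, $X$ covers $J$ before any given time $t_2>0$ with positive probability. So $J$ is swept during $[0,t_2]$ at levels $[0,k_2]$ for some finite $k_2$. Apply Lemma \ref{lem:sweep}.

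(c) Let $x\in I$ and choose $J\ni x$ as in (b). For small $s>0$ we have $\PP(X_s\in J)>0$. By (a) and (A), $X$ hits $x$ during $[s,t)$ with positive probability. By (b) and (B), with positive probability it then stays in any given neighborhood of $x$ until time $t$.
\end{proof}

\begin{lemma}\label{lem:cont}
There is a function $w:(0,1)\times\R\to[0,\infty)$, continuous on $(0,1)\times I$ and zero elsewhere, such that a.s.\ $L_t=w(t,X_t)$ for all $t\in(0,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: An oscillation estimate.} Fix $(t_*,x_*)\in(0,1)\times I$. Choose $\rho>0$ such that the square $\{|t-t_*|\le2\rho,\ |x-x_*|\le2\rho\}$ lies in $(0,1)\times I$. By Lemma \ref{lem:bounds}(b), $L$ and $\Sigma$ are bounded by a constant $b$ while $(t,X_t)$ is in this square.

Let $\eps>0$ and $0<\delta\le h<\rho$. Take times $s\le t$ within distance $\delta$ of $t_*$. Take events of positive probability $E\in\F_s$ and $E'\in\F'_t$ on which $|X_s-x_*|<\delta$ and $|X'_t-x_*|<\delta$, respectively. We work conditionally on $E\cap E'$. Let $\zeta$ be the first time after $s$ at which $|X-x_*|=2\rho$, and let $\zeta'$ be the first time after $t$ at which $|X'-x_*|=2\rho$. Put
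\[
\tau:=\inf\{r\ge t:\ X_r=X'_r\text{ or }L_r\vee L'_r<\eps\}\wedge(t+h).
\]
By Lemma \ref{lem:FOC}, the means of $L_s-L'_t$ and of $L_{\tau\wedge\zeta}-L'_{\tau\wedge\zeta'}$ differ by at most $4\kappa bh$. The latter variable is bounded by $b$ in absolute value. We distinguish three events.
\begin{itemize}
\item On $\{\tau<t+h<\zeta\wedge\zeta'\}$ we have $|L_\tau-L'_\tau|\le\eps$, by Lemma \ref{lem:meet} and right continuity.
\item The event $\{\zeta\wedge\zeta'\le t+h\}$ has probability at most $4bh/\rho^2$.
\item On $\{\tau=t+h<\zeta\wedge\zeta'\}$, the martingale $X_{\cdot\wedge\zeta}-X'_{\cdot\wedge\zeta'}$ has no zero in $[t,t+h)$. By independence it gains quadratic variation at least $e_h:=h\lambda^{-1}(\eps/K)$ there. A Brownian motion started at $y$ avoids zero up to time $e_h$ with probability at most $|y|/\sqrt{e_h}$. So this event has probability at most $(2\delta+\sqrt{2b\delta})/\sqrt{e_h}$.
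\end{itemize}
Choosing first $h$ and then $\delta$ small, we obtain $|\E[L_s\,|\,E]-\E[L'_t\,|\,E']|\le2\eps$ for all such $s,t,E,E'$.

\emph{Step 2: Definition of $w$.} For $|t-t_*|<\delta$ consider the essential range of $L_t$ on $\{|X_t-x_*|<\delta\}$. Let $S_\delta$ be the closure of the union of these ranges. The sets $S_\delta$ are nested, they are nonempty by Lemma \ref{lem:bounds}(c), and by Step 1 their diameters tend to zero. Let $w(t_*,x_*)$ be their common point.

If $|t-t_*|<\delta$ and $|x-x_*|<\delta$, then $w(t,x)\in S_\delta$. So $w$ is continuous on $(0,1)\times I$. Every point $(x,z)$ with $x\in I$ in the support of the law of $(X_t,L_t)$ satisfies $z=w(t,x)$. Hence $L_t=w(t,X_t)$ a.s.\ on $\{X_t\in I\}$, first for each fixed $t$ and then, by right continuity, for all $t$ at once. Finally $L_t=0$ when $X_t\notin I$, by Lemma \ref{lem:FOC}(b).
\end{proof}

\begin{lemma}\label{lem:P}
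The function $w$ satisfies
\begin{equation}\label{eq:AB}
w(t,x)\le C_\delta\,w(s,x)\qquad\text{whenever }s>0\text{ and }s+\delta<t<1-\delta,
\end{equation}
and it has the properties \emph{(P1)} and \emph{(P2)}.
\end{lemma}

\begin{proof}
Let $0<k<w(t,x)$. By continuity, Lemma \ref{lem:bounds}(c) and (A), a neighborhood of $x$ is swept during some $[t,t_2]$ with $t_2\le1-\delta$ at levels $[k,\infty]$. Lemmas \ref{lem:sweep} and \ref{lem:bounds}(c) give $w(s,x)\ge k/C_\delta$. This proves \eqref{eq:AB}, which implies (P1).

Let $R$ be an open rectangle with compact closure in $\{w>0\}$. The functions $\bar a:=A(t,x,w)>0$ and $f:=\partial_tc(t,x,\bar a)$ are continuous on $\bar R$. Consider the linear equation
\[
\partial_t\tilde w+\tfrac12\bar a\,\partial_{xx}\tilde w+f=0\quad\text{in }R,
\]
with $\tilde w=w$ on the lateral sides of $R$ and at its final time. By the $L^n$ theory \cite[Chapter VII]{Li}, it has a solution $\tilde w\in C(\bar R)$ with the Sobolev regularity stated in (P2). By the It\^o--Krylov formula \cite[Section 2.10]{Kr} and Lemma \ref{lem:FOC}, on $\{(t,X_t)\in R\}$ the process $L_r-\tilde w(r,X_r)$ is a bounded martingale from time $t$ until the exit from $R$. It vanishes at the exit time, so it vanishes at time $t$. By Lemma \ref{lem:bounds}(c), $w=\tilde w$ on $R$.
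\end{proof}

\subsection{Continuity at the boundary, and uniqueness}

The next lemma puts \eqref{eq:PDE} in divergence form and extends it across the barrier as an inequality. For $k>0$ we write
\[
w_k(t,x):=w(t,x)\vee ke^{\kappa t},\qquad q_k(t,x):=q(t,x,w_k(t,x)).
\]
On $\{w>0\}$ we use the same notation with $k=0$.

\begin{lemma}\label{lem:Kato}
Let $O\subseteq\R$ be open, and let $w\ge0$ be any continuous function on $(0,1)\times O$ satisfying \emph{(P2)}. For $k>0$ and $0<s<t<1$,
\begin{equation}\label{eq:Kato}
\frac12\,\partial_{xx}\int_s^tw_k(r,\cdot)\,dr\ \ge\ q_k(s,\cdot)-q_k(t,\cdot)
\end{equation}
as distributions on $O$. Equality holds with $k=0$ on every open set $J$ such that $w>0$ on $[s,t]\times J$.
\end{lemma}

\begin{proof}
By \eqref{eq:dq}, equation \eqref{eq:PDE} says that $\partial_tq_0+\frac12\partial_{xx}w=0$ on $\{w>0\}$. By \eqref{eq:dq} and \eqref{eq:A}, the function $t\mapsto q(t,x,ke^{\kappa t})$ is nondecreasing. Hence the chain rule and Kato's inequality give
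\[
\partial_tq_k\ge\mathbf 1_{\{w>ke^{\kappa t}\}}\partial_tq_0,\qquad\partial_{xx}w_k\ge\mathbf 1_{\{w>ke^{\kappa t}\}}\partial_{xx}w\qquad\text{on }\{w>0\}.
\]
So $\partial_tq_k+\frac12\partial_{xx}w_k\ge0$ on $\{w>0\}$. The same is clear on $\{w<ke^{\kappa t}\}$, and these two open sets cover $(0,1)\times O$. Now integrate in time, using the continuity of $q_k$.
\end{proof}

\begin{lemma}\label{lem:bdry}
The function $w$ of Lemma \ref{lem:cont} is continuous on $(0,1)\times\R$.
\end{lemma}

\begin{proof}
Fix $0<s<t<1$, a number $\delta>0$ with $4\delta<\min(s,t-s,1-t)$, and $k>0$. Put
\[
f(x):=\int_s^tw_k(r,x)\,dr\ \ge\ f_0:=k\int_s^te^{\kappa r}dr .
\]
Integrating \eqref{eq:AB} over $[s,s+\delta]$ gives
\begin{equation}\label{eq:wf}
w(t',x)\le\delta^{-1}C_\delta\,f(x)\qquad\text{for }t\le t'<1-\delta .
\end{equation}
The function $q_k$ is bounded below and $q_k\le C+w_k$. So \eqref{eq:Kato} and \eqref{eq:wf} yield $f''\ge-\beta^2f$ on $I$, for some constant $\beta>0$. This means that for every $z$, on subintervals of $I$ where $|x-z|<\pi/(2\beta)$,
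\begin{equation}\label{eq:trig}
\frac{f(x)}{\cos\beta(x-z)}\quad\text{is a convex function of }\tan\beta(x-z).
\end{equation}
In particular $f$ has a one-sided limit in $[f_0,\infty]$ at each finite endpoint $z$ of a component of $I$.

We claim that this limit is $f_0$. If not, the component contains a bounded open interval $J$ with endpoint $z$ such that, for each $x\in J$, $w(r,x)>k$ for some $r\in[s,t]$. By \eqref{eq:AB}, $w\ge k/C_\delta$ on $[\delta,2\delta]\times J$. Let $\tau$ be the first exit from $J$ after time $\delta$, capped at $2\delta$. Let $\tau_n\uparrow\tau$ be the analogous times for an exhaustion of $J$ by relatively compact open intervals. The event $G:=\{X_\delta\in J,\ X_\tau=z\}$ has positive probability by Lemma \ref{lem:bounds}(c) and (A). It belongs to $\bigvee_n\F_{\tau_n}$ because $X$ is continuous, and $L_\tau=0$ on $G$. Hence on $G$
\[
k/C_\delta\le L_{\tau_n}\le e^\kappa\,\E[L_\tau\,|\,\F_{\tau_n}]\longrightarrow0 .
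\]
This contradiction proves the claim.

By the claim and \eqref{eq:trig}, $f\le f_0/\cos(\beta d/2)$ on every component of length $d<\pi/\beta$. A bounded set meets only finitely many components longer than any given length. Therefore $f(x)\to f_0$ as $x\to x_*$, for every $x_*\notin I$. Now \eqref{eq:wf} gives
\[
\limsup_{x\to x_*}\ \sup_{t\le t'<1-\delta}w(t',x)\le\delta^{-1}C_\delta f_0 ,
\]
and the right-hand side tends to zero with $k$. As $t$ and $\delta$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:unique}
Given a profile $w$ and an initial distribution, there is at most one martingale law driven by $w$. Such a law is strong Markov.
\end{lemma}

\begin{proof}
First consider martingales started at a point $(t,x)$ with $t>0$. On $\{w>0\}$ the coefficient $A(t,x,w)$ is continuous and positive. So the law is determined up to the exit from any compact subset of $\{w>0\}$, by \cite[Theorems 7.2.1 and 10.1.1]{SV}. After leaving $\{w>0\}$ the martingale is constant. Its law is therefore unique.

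Now let $Y,Y'$ be driven by $w$ from time $0$, with the same initial distribution. Realize them with $Y_0=Y'_0$ and conditionally independent given this value. The continuous martingale $Y-Y'$ starts at zero, so it has zeros at arbitrarily small positive times. Hence $\tau_\delta:=\inf\{r\ge\delta:Y_r=Y'_r\}\wedge1$ tends to zero a.s.\ as $\delta\to0$. By the first paragraph, the futures of $Y$ and $Y'$ after $\tau_\delta$ have the same conditional law. So their laws on $[t,1]$ differ in total variation by at most $\PP(\tau_\delta>t)$. Letting $\delta\to0$ and then $t\to0$ shows that the laws agree.

Conditioning at a stopping time preserves the property of being driven by $w$. Uniqueness therefore implies the strong Markov property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An optimizer exists by Proposition \ref{prop:exist}. By Lemmas \ref{lem:FOC}, \ref{lem:cont}, \ref{lem:P} and \ref{lem:bdry}, every optimizer is driven by a profile. If $\Q_1$ and $\Q_2$ are optimal, then so is $\frac12(\Q_1+\Q_2)$, which is thus driven by some profile $w$. This is an almost sure property of paths, so $\Q_1$ and $\Q_2$ are both driven by $w$. Lemma \ref{lem:unique} gives $\Q_1=\Q_2$ and the remaining assertions.
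\end{proof}

\section{Verification for general marginals}\label{sec:ver}

In this section the hypotheses of Theorem \ref{thm:converse} hold, and we fix $\gamma\in(m,\alpha/2)$. We write $V_{s,t}$ for the value of \eqref{eq:MOT} posed on the time interval $[s,t]$.

A profile may be singular at $t=0$, at $t=1$ and at infinity. We therefore verify optimality only for a localized problem, and recover the original problem by a stability argument. The first lemma follows the finiteness argument of \cite{HT}.

\begin{lemma}\label{lem:finite}
Let $B$ be a Brownian motion with $B_0\in L^2$, let $\tau$ be an integrable stopping time, and let $s<t$. Then $B_{\cdot\wedge\tau}$ can be time-changed into a martingale on $[s,t]$ with cost at most $C\,\E[\tau+\tau^\gamma]$, where $C$ does not depend on $B$ or $\tau$.
\end{lemma}

\begin{proof}
As in the proof of Proposition \ref{prop:exist}, use a clock of total mass $t-s$. Give it the density $v_r=(t-s)\beta(1+r)^{-1-\beta}$ on $[0,\tau]$, and put the remaining mass at $\tau$. By convexity $c\le C(a+a^m)$, so $g\le C(1+v^{1-m})$. If $\beta>0$ is so small that $(1+\beta)(m-1)\le\gamma-1$, the cost is at most $C\,\E\int_0^\tau(1+r)^{\gamma-1}dr$.
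\end{proof}

Let $\mu',\nu'$ be in convex order, with finite moments of order $\alpha$. A uniformly integrable Skorokhod embedding of $\nu'$ starting from $\mu'$ has $\E[\tau]=\int x^2\,d(\nu'-\mu')$. It also has $\E[\tau^{\alpha/2}]\le C\int|x|^\alpha\,d\nu'$, by the BDG and Doob inequalities. Hence $V(\mu,\nu)<\infty$. By H\"older's inequality we also get, for fixed $s<t$ and as long as the moments of order $\alpha$ stay bounded,
\begin{equation}\label{eq:small}
\limsup V_{s,t}(\mu',\nu')\le0\qquad\text{as }\int x^2\,d(\nu'-\mu')\to0 .
\end{equation}

The next proof creates room in the convex order before repairing the marginals, a device also used in \cite{BJMP}.

\begin{lemma}\label{lem:stable}
Let $\mu_n,\nu_n$ be in convex order, have bounded moments of order $\alpha$, and converge weakly to $\mu,\nu$. For every $\eps>0$ there is $h\in(0,1/3)$ such that
\[
\limsup_nV_{h,1-h}(\mu_n,\nu_n)\le V(\mu,\nu)+\eps .
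\]
\end{lemma}

\begin{proof}
Let $Y$ be the optimizer, transferred affinely to the time interval $[h,1-2h]$. For small $h$ its cost is at most $V(\mu,\nu)+\eps$. By the \emph{gain} of a martingale we mean the function $U$ of its terminal law minus that of its initial law. The gain of $Y$ is $G:=U_\nu-U_\mu$.

Let $I_j\uparrow I$ be open sets with compact closure in $I$. Let $Y^j$ be $Y$ stopped on leaving $I_j$, except that on an independent event of probability $1/j$ it is stopped at once. Its gain is at most $(1-1/j)G$. Since $Y$ is constant after leaving $I$, the cost of $Y^j$ converges to that of $Y$, and $Y^j_{1-2h}\to Y_{1-2h}$ in $L^2$.

Fix $j$, and choose $d>0$ such that the closed $d$-neighborhood $F$ of $I_j$ is a compact subset of $I$. Using independent randomness at time $h$, take $\xi_n\sim\mu_n$ with $\xi_n\to Y_h$ in $L^2$. Put
\[
Y^{j,n}:=\xi_n+(Y^j-Y_h)\mathbf 1_{\{|\xi_n-Y_h|<d\}} ,
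\]
and let $\nu_{j,n}$ be the terminal law of this martingale. As $n\to\infty$, its cost converges to that of $Y^j$, and its gain converges uniformly to that of $Y^j$. Its paths are constant or lie in $F$, so its gain vanishes outside $F$.

On the other hand, $U_{\nu_n}-U_{\mu_n}\ge0$ converges uniformly to $G$, which is bounded away from zero on $F$. So for large $n$ the gain of $Y^{j,n}$ is at most $U_{\nu_n}-U_{\mu_n}$ everywhere. This means that $\nu_{j,n}$ precedes $\nu_n$ in convex order. We can thus continue $Y^{j,n}$ during $[1-2h,1-h]$ so that it ends with law $\nu_n$. Since $\lim_j\lim_n\int x^2\,d(\nu_n-\nu_{j,n})=0$, the lemma follows from \eqref{eq:small}.
\end{proof}

We now construct a local dual potential from an arbitrary profile $w$. Let $I_w$ be the open set of those $x$ for which $w(\cdot,x)$ is not identically zero.

\begin{lemma}\label{lem:dual}
Let $O$ be a component of $I_w$. There is a continuous function $u:(0,1)\times\bar O\to(-\infty,\infty]$ which is finite on $(0,1)\times O$, nondecreasing in $t$, and independent of $t$ at the endpoints of $O$, with the following properties.
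\begin{itemize}
\item[(a)] As long as $(t,Y_t)$ stays in a compact subset of $(0,1)\times O$, the process
\[
u(t,Y_t)+\int^tc(r,Y_r,\Sigma^Y_r)\,dr
\]
is a submartingale if $Y$ is a martingale of finite cost, and it is a martingale if $Y$ is driven by $w$.
\item[(b)] For $0<s<t<1$ there are a constant $C$ and a convex continuous $\chi:\bar O\to(-\infty,\infty]$ such that
\[
u(s,x)\le\chi(x)\le u(t,x)+C(1+|x|^\alpha).
\]
In particular, $u\ge-C(1+|x|^\alpha)$ on $[t,1)\times\bar O$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.} By (P1), the open sets $O_t:=\{x\in O:w(t,x)>0\}$ increase to $O$ as $t\downarrow0$. On $O_t$ consider the distribution
\[
2q_0(t,\cdot)+\partial_{xx}\int_{1/2}^tw(r,\cdot)\,dr .
\]
By the equality in Lemma \ref{lem:Kato}, these distributions are consistent as $t$ varies. They define a distribution on $O$, which we write as $-u_0''$. Put $u(t,\cdot):=u_0+\int_{1/2}^tw(r,\cdot)\,dr$. Then
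\begin{equation}\label{eq:u}
\partial_tu=w\quad\text{on }(0,1)\times O,\qquad\partial_{xx}u=-2q_0\quad\text{on }\{w>0\}.
\end{equation}
In particular $u_0$ is a continuous function, $u$ is continuous, and $u$ is of class $C^{1,2}$ on $\{w>0\}$.

Fix $t$ and $k>0$. Near a given point of $O$, choose $s<t$ such that $w(s,\cdot)$ is bounded away from zero there. Apply \eqref{eq:Kato} with a level $k'\le k$, use $q_{k'}(t,\cdot)\le q_k(t,\cdot)$, and let $k'\to0$. Together with \eqref{eq:u} at time $s$, this gives
\begin{equation}\label{eq:semi}
\partial_{xx}u(t,\cdot)\ge-2q_k(t,\cdot)\qquad\text{on }O .
\end{equation}
As $w(t,\cdot)$ is continuous on $\R$, it follows that $u(t,\cdot)$ is semiconvex on bounded subintervals of $O$. So it has a limit in $(-\infty,\infty]$ at each finite endpoint of $O$. Since $w$ is continuous and vanishes at these endpoints, the limit does not depend on $t$, and the extended function is jointly continuous.

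\emph{Step 2: Proof of (a).} For fixed $a\ge0$, \eqref{eq:semi} and \eqref{eq:q} give
\[
\partial_tu+\tfrac12a\,\partial_{xx}u+c(t,x,a)\ge w-a\,q_k+c(t,x,a)\ge w-w_k
\]
as distributions. Letting $k\to0$, the left-hand side is nonnegative. After mollifying $u$ and $c$ in $(t,x)$, this holds pointwise for all $a$. It\^o's formula and dominated convergence give the submartingale property.

Let $Y$ be driven by $w$. On $\{w>0\}$ the drift of the process in (a) is $w-Aq_0+c(t,x,A)=0$. Once $Y$ reaches $\{w=0\}$, the process is constant by (P1). It is bounded while $(t,Y_t)$ stays in a compact subset of $(0,1)\times O$, so it is a martingale there.

\emph{Step 3: Proof of (b).} Let $x_1\le x\le x_2$ be points of $O$. Let $B$ be a Brownian motion from $x$, and let $\tau$ be its hitting time of $\{x_1,x_2\}$. By Lemma \ref{lem:finite}, part (a), and the BDG and Doob inequalities,
\[
u(s,x)\le\E\big[u(t,B_\tau)+C(1+|B_\tau|^\alpha)\big].
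\]
The infimum of the right-hand side over $x_1,x_2$ is the convex envelope $\chi$ of $u(t,\cdot)+C(1+|\cdot|^\alpha)$ on $O$. We extend it to $\bar O$ by taking limits. The last assertion holds because $\chi$ has an affine minorant and $u$ is nondecreasing in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We have seen that $V(\mu,\nu)<\infty$, so the optimizer is driven by a profile by Theorem \ref{thm:main}. Conversely, let $X$ be a martingale from $\mu$ to $\nu$ driven by a profile $w$.

\emph{Step 1: The localized problem.} Let $0<s<h<1-h<t<1$, and let $F\subseteq I_w$ be compact. We condition on the event $E:=\{X_s\in F\cup I_w^c\}$, assumed to have positive probability. Let $\mu',\nu'$ be the conditional laws of $X_s$ and $X_t$. We claim that
\begin{equation}\label{eq:local}
\E\Big[\int_s^tc(r,X_r,\Sigma_r)\,dr\,\Big|\,E\Big]\le V_{h,1-h}(\mu',\nu').
\end{equation}

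Let $Y$ be a competitor of finite cost for the right-hand side, extended constantly to $[s,t]$. Since $X$ is absorbed in $I_w^c$, we have $U_{\mu'}=U_{\nu'}$ there. So each irreducible component of $(\mu',\nu')$ lies in a component of $I_w$, and $Y$ is absorbed in $I_w^c$ too. Moreover, for each component $O$ of $I_w$, the paths of $X$ and of $Y$ that start in $O$ have the same initial and the same terminal distribution. Paths starting in $I_w^c$ cost nothing, and only finitely many components meet $F$. We may therefore assume that $X_s$ and $Y_s$ lie in the compact set $F\cap O$, for a single component $O$.

Take $u$ from Lemma \ref{lem:dual}, and an exhaustion of $O$ by compact intervals. Stop the process in part (a) when $X$ leaves one of these intervals. By part (b) and \eqref{eq:N}, the resulting martingales are bounded below by the integrable variable $-C(1+\sup_r|X_r|^\alpha+\langle X\rangle_1)$. Recall that $X$ is absorbed at the endpoints of $O$, where $u$ does not depend on time. Fatou's lemma thus gives
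\begin{equation}\label{eq:super}
\E\Big[u(t,X_t)+\int_s^tc(r,X_r,\Sigma_r)\,dr\Big]\le\E[u(s,X_s)]<\infty .
\end{equation}
In particular $u(t,X_t)$ is integrable, and hence so is $u(t,Y_t)$.

Let $\tau_j$ be the exit times of $Y$ from the same intervals, capped at $1-h$. Let $\chi$ be given by part (b) for the times $1-h<t$. Then $\chi(Y_t)$ is integrable, and
\[
u(\tau_j,Y_{\tau_j})\le\chi(Y_{\tau_j})\le\E[\chi(Y_t)\,|\,\F^Y_{\tau_j}].
\]
The right-hand sides are uniformly integrable. The left-hand sides converge to $u(1-h,Y_t)\le u(t,Y_t)$. So part (a) and the reverse Fatou lemma give
\begin{equation}\label{eq:sub}
\E[u(s,Y_s)]\le\E\Big[u(t,Y_t)+\int_s^tc(r,Y_r,\Sigma^Y_r)\,dr\Big].
\end{equation}
The terms containing $u$ are finite and are the same in \eqref{eq:super} and \eqref{eq:sub}. This proves \eqref{eq:local}.

\emph{Step 2: Removing the localization.} Take $s_n\to0$, $t_n\to1$, and compact sets $F_n$ such that the corresponding events satisfy $\PP(E_n)\to1$. The conditional laws $\mu_n,\nu_n$ satisfy the hypotheses of Lemma \ref{lem:stable}. Given $\eps>0$, choose $h$ as in that lemma. For large $n$ we can apply \eqref{eq:local}. Since $c\ge-C(1+a)$, Fatou's lemma yields
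\[
\E\Big[\int_0^1c(r,X_r,\Sigma_r)\,dr\Big]\le\limsup_nV_{h,1-h}(\mu_n,\nu_n)\le V(\mu,\nu)+\eps .\qedhere
\]
\end{proof}

\section{The case of the specific Wasserstein divergence}

Let $\PP$ be the law of $dX_t=\eta(t,X_t)\,dB_t$, with $\eta\ge0$ bounded and Lipschitz in $x$. It is shown in \cite{BZ} that, for $\sigma=\sqrt\Sigma\in L^{p\vee2}(dt\otimes\Q)$, the specific $p$-Wasserstein divergence is
\[
\mathcal{SW}_p(\Q\|\PP)=(2/\pi)^{p/2}\,\E_\Q\Big[\int_0^1|\sigma_t-\eta(t,X_t)|^p\,dt\Big].
\]
We use this formula as the definition on $\M(\mu,\nu)$, and begin with $\eta=0$.

\begin{corollary}\label{cor:power}
Let $p\in(0,2)\cup(2,\infty)$, and let $\nu$ have a moment of order greater than $\max(2,p)$. Consider the maximization if $p<2$, and the minimization if $p>2$, of $\E_\Q\int_0^1\sigma_t^p\,dt$ over $\M(\mu,\nu)$. There is a unique optimizer. A law in $\M(\mu,\nu)$ is optimal if and only if $\sigma_t=\sigma(t,X_t)$ for a continuous $\sigma:(0,1)\times\R\to[0,\infty)$ such that $\{\sigma=0\}$ is a Root barrier absorbing $X$, and $\sigma$ is a smooth solution of \eqref{eq:PME} on $\{\sigma>0\}$.
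\end{corollary}

\begin{proof}
For $c=\pm a^{p/2}$ we have $\ell=|p/2-1|\,a^{p/2}$, so $w=|p/2-1|\,\sigma^p$. Apply Theorems \ref{thm:main} and \ref{thm:converse} with $m=\max(1,p/2)$, and the comment after Definition \ref{def:profile}.
\end{proof}

\begin{example}
The barrier cannot be omitted. For $p=4$, the Barenblatt solution
\[
\sigma^2(t,x)=\frac{\big((2-t)^{2/3}-x^2\big)_+}{3(2-t)}
\]
satisfies the conditions of Corollary \ref{cor:power}. The martingale that it drives from $0$ is therefore optimal. Its irreducible component is $(-2^{1/3},2^{1/3})$, and the barrier $\{|x|\ge(2-t)^{1/3}\}$ cuts into this interval. Along the edge of the barrier, $\sigma$ is continuous but not Lipschitz.
\end{example}

For a nondegenerate reference, put
\[
\ell_p(y):=1+\tfrac p2\,y(y-1)|y-1|^{p-2}-|y-1|^p,\qquad y\ge0 .
\]

\begin{corollary}\label{cor:SW}
Let $p>2$, let $\eta\in C^{1,2}_b([0,1]\times\R)$ with $\inf\eta>0$, and let $\nu$ have a moment of order greater than $p$. Then $\mathcal{SW}_p(\cdot\|\PP)$ has a unique minimizer over $\M(\mu,\nu)$. It is a strong Markov martingale with continuous local volatility $\sigma$ on $(0,1)\times\R$. It is characterized by being driven by a profile, namely $w=\eta^p\ell_p(\sigma/\eta)$, for the cost $|\sqrt a-\eta|^p$ normalized as in Remark \ref{rem:normal}.
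\end{corollary}

\begin{proof}
The normalized cost has $\ell=\eta^p\ell_p(\sqrt a/\eta)$. We have $\ell_p(0)=0$ and
\[
\ell_p'(y)=\tfrac p2\,|y-1|^{p-2}\big((p-2)y+1\big).
\]
So $\ell$ is strictly increasing, the cost is strictly convex, and $\ell$ is comparable to $\lambda(a):=a^{1/2}+a^{p/2}$. Furthermore $|\partial_tc|\le C(a^{1/2}+a^{(p-1)/2}+a)\le C\lambda(a)$. Thus Assumptions \ref{ass} hold, and both theorems apply with $m=p/2$.
\end{proof}

Before turning to win-martingales, we locate the barrier. The following bound holds for every cost satisfying Assumptions \ref{ass}.

\begin{lemma}\label{lem:dist}
The profile of Lemma \ref{lem:cont} satisfies, for $t\in(0,1)$ and $x\in I$,
\[
\operatorname{dist}(x,\operatorname{supp}\nu)^2\le2(1-t)\,\lambda^{-1}\big(2Ke^\kappa w(t,x)\big).
\]
\end{lemma}

\begin{proof}
Let $k>w(t,x)$, $b:=\lambda^{-1}(2Ke^\kappa k)$ and $\rho>\sqrt{2(1-t)b}$. Condition on $\{|X_t-x|<\eps\}$, which has positive probability, with $\eps$ so small that $L_t<k$ there. Let $\tau$ be the first time after $t$ at which $L\ge2e^\kappa k$, and $\tau:=1$ if there is none. By Lemma \ref{lem:FOC}(a), the event $\{\tau<1\}$ has probability at most $1/2$. Since $\Sigma\le b$ on $[t,\tau)$, the event $\{|X_\tau-X_t|>\rho\}$ has probability less than $1/2$. Hence $|X_1-x|\le\rho+\eps$ with positive probability.
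\end{proof}

\begin{corollary}\label{cor:win}
Let $p>2$, $\eps>0$ and $x_0\in(0,1)$. Among win-martingales started at $x_0$, the functional $\E\int_0^1|\sigma_t-\eps|^p\,dt$ has a unique minimizer. Its volatility $\sigma(t,x)$ is continuous on $(0,1)\times[0,1]$ and vanishes for $x\in\{0,1\}$. For $x\in(0,1)$ it is positive and tends to infinity as $t\to1$. The function $\ell_p(\sigma/\eps)$ is of class $C^{1,2}$ on $(0,1)^2$, and
\[
\Big(\partial_t+\tfrac12\sigma^2\partial_{xx}\Big)\,\ell_p(\sigma/\eps)=0 .
\]
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:SW} with $\eta=\eps$. Here $I=(0,1)$ and $\operatorname{supp}\nu=\{0,1\}$, so Lemma \ref{lem:dist} gives the positivity and the blow-up. The inverse of $\ell_p$ is locally H\"older continuous. Hence so is the coefficient $\sigma^2$ on $(0,1)^2$, and Schauder theory shows that the solution is classical.
\end{proof}

\end{document}
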